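\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ag}{\mathbb{A}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}

\title{Playability of Games in Product Form\\ with Arbitrarily Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A game in product form comes without an order of moves, so its strategies need not determine an outcome. We characterize the games in which they always do, for any set of agents whose information is continuous at infinity: two distinct action profiles must differ at some agent who cannot tell them apart. Thus uniqueness of outcomes implies their existence, even with discontinuous strategies and noncompact action sets. This was known for finitely many agents. We also show that the criterion fails for semicontinuous information, and that measurability of outcomes is automatic with finitely many agents or with Borel data.
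\end{abstract}

\noindent\textbf{Keywords.} Games in product form, playability, Witsenhausen intrinsic model, fixed points, process functions.

\section{Introduction}

In Kuhn's extensive form~\cite{Kuhn}, the outcome of a strategy profile is found by walking down a finite tree. Once the tree is allowed to be large, this walk can fail, and one has to ask which trees define games at all. Al\'os-Ferrer and Ritzberger~\cite{AFR} answered by characterizing the trees on which every profile induces exactly one outcome.

The question is more pressing in Witsenhausen's intrinsic model~\cite{W}, which has no tree. Each agent has an action set and an information field, and an outcome is a solution of simultaneous equations, one per agent. Witsenhausen showed that a causal ordering of the agents is sufficient for these equations to be uniquely solvable, and that it is not necessary. Andersland and Teneketzis went on to study the absence of deadlock~\cite{AT92} and the measurability of solutions~\cite{AT91}. Heymann, De~Lara and Chancelier~\cite{HDC} turned the intrinsic model into a representation of games, the \emph{product form}. They allowed any set of agents, with differential and nonatomic games in view, and called a game \emph{playable} when the equations always have exactly one solution. Playability is an assumption in their version of Kuhn's theorem. Their paper closes with the problem of characterizing it from the primitives.

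For finitely many agents, the answer can be read off the literature on physical processes without causal order, where playable models are known as \emph{process functions}~\cite{BW,BCRWZ}. Baumeler and Tselentis~\cite{BT} proved that, if no profile has two solutions, then every profile has one. Dourdent, Leitherer, Boghiu, Simonov, Kunjwal and Ac\'in~\cite{DLB} recently deduced a criterion that involves no strategies, \emph{pairwise exclusivity}. A related condition of Szab\'o and Welzl~\cite{SW} describes the unique sink orientations of a finite cube.

The finite proof eliminates the agents one at a time. It says nothing about infinitely many agents, which any game with an infinite horizon or an infinite population requires. Nor can one simply pass to the limit. Strategies are only measurable, so a limit of solutions of finite subsystems need not be a solution. There is no compactness, convexity or order to work with, and there may be no agent who can move first.

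Our main result is that pairwise exclusivity nevertheless characterizes playability for an arbitrary set of agents, provided that information is \emph{continuous at infinity}. This proviso concerns what agents observe and puts no restriction on strategies. It holds when information is generated by events that each involve finitely many agents, or by continuous signals such as discounted sums. We show that it cannot be relaxed to semicontinuity, and that without it no test on finitely many configurations at a time characterizes playability. Finally, we prove that the measurability assumptions added to playability in~\cite{W,HDC} hold automatically in two broad cases. To our knowledge, this is the first characterization of playability for infinitely many agents that does not presuppose an order of play.

Sect.~\ref{s:model} recalls the model. Sect.~\ref{s:conditions} introduces the two conditions on information, with examples. The results are stated in Sect.~\ref{s:results} and proved in Sect.~\ref{s:proofs}.

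\section{Witsenhausen's intrinsic model and games in product form}
\label{s:model}

We recall W-models in~\S\ref{ss:wmodel} and playability in~\S\ref{ss:play}, following~\cite{W,HDC}. We write $\N=\{0,1,\ldots\}$.

\subsection{W-models and W-games}
\label{ss:wmodel}

\begin{definition}
A \emph{W-model} consists of a set $\Ag$ of agents, a nonempty measurable space $(\Omega,\cF)$ of states of Nature and, for each $a\in\Ag$, a nonempty measurable space $(\U_a,\cU_a)$ of actions and an \emph{information field}
\[
\cI_a\subset\cF\otimes\bigotimes_{b\in\Ag}\cU_b .
\]
Here $\cI_a$ is a $\sigma$-field over the \emph{configuration space} $\HH=\Omega\times\U$, where $\U=\prod_{b\in\Ag}\U_b$. A \emph{strategy} of agent $a$ is a measurable mapping $\lambda_a:(\HH,\cI_a)\to(\U_a,\cU_a)$.
\end{definition}

A \emph{game in product form}, or \emph{W-game}, is a W-model whose agents are grouped into players with preferences. Neither players nor preferences affect playability.

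We make the following \textbf{standing assumption}: each $\cU_a$ separates the points of $\U_a$ and, if $\Ag$ is uncountable, some countable subfamily of $\cU_a$ does so. Standard Borel spaces satisfy it. Its first half is no restriction, since it follows from playability.\footnote{Suppose that $\cU_a$ does not separate $c\neq c'$. The mapping equal to $c'$ when $u_a=c'$, and to $c$ otherwise, is then a strategy of $a$. With constant strategies for the other agents, it gives two solutions of~\eqref{e:loop}.}

\subsection{Playability}
\label{ss:play}

\begin{definition}
A W-model is \emph{playable} if, for each strategy profile $\lambda=(\lambda_a)_{a\in\Ag}$ and each $\omega\in\Omega$, the \emph{closed-loop equations}
\begin{equation}
u_a=\lambda_a(\omega,u),\qquad a\in\Ag,
\label{e:loop}
\end{equation}
have exactly one solution $u\in\U$. The \emph{solution map} is then $S_\lambda(\omega)=(\omega,u)$.
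\end{definition}

\section{Two conditions on information}
\label{s:conditions}

We define exclusivity in~\S\ref{ss:excl} and continuity at infinity in~\S\ref{ss:cont}. Examples follow in~\S\ref{ss:examples}.

\subsection{Exclusivity}
\label{ss:excl}

For $\omega\in\Omega$ and $u,v\in\U$, we write $u\sim_a^\omega v$ if each event of $\cI_a$ contains both or neither of $(\omega,u)$ and $(\omega,v)$. The classes of this equivalence relation are the \emph{cells} of agent $a$ at $\omega$. As $\cU_a$ separates points, $\lambda_a(\omega,\cdot)$ is constant on each cell, for every strategy $\lambda_a$.

The next definition transposes the pairwise exclusivity of~\cite{DLB} to W-models.

\begin{definition}
Agent $a$ \emph{splits} $u$ and $v$ at $\omega$ if
\[
u\sim_a^\omega v\quad\text{and}\quad u_a\neq v_a .
\]
A W-model is \emph{exclusive} if, at each $\omega$, any two distinct elements of $\U$ are split by some agent.
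\end{definition}

So exclusivity fails when a nonempty group of agents can change their actions in such a way that every member of the group notices a change.

\subsection{Continuity at infinity}
\label{ss:cont}

A function $f:\U\to\R$ is \emph{continuous at infinity} if, for all $u\in\U$ and $\varepsilon>0$, there is a finite set $B\subset\Ag$ such that $|f(v)-f(u)|\le\varepsilon$ whenever $v$ agrees with $u$ on $B$. This is continuity for the product of the \emph{discrete} topologies, so it requires no regularity in the action of any single agent. The name is borrowed from a uniform condition on payoffs due to Fudenberg and Levine~\cite{FL}.

\begin{definition}
\label{d:cont}
The information of agent $a$ is \emph{continuous at infinity} if, whenever $u\not\sim_a^\omega v$, there is a function $f:\U\to\R$, continuous at infinity and constant on the cells of $a$ at $\omega$, such that $f(u)\neq f(v)$.
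\end{definition}

The function $f$ need not be measurable. Each of the following conditions is sufficient.
\begin{enumerate}
\item For every $(\omega,u)$, some finite $B\subset\Ag$ is such that all profiles agreeing with $u$ on $B$ lie in the cell of $u$. Then the indicator of a cell serves as $f$. This covers every model with finitely many agents, and every model played in stages $1,2,\ldots$ with finitely many moves per stage.
\item The field $\cI_a$ is generated by events that each depend on Nature and on finitely many agents. Then the indicator of one of these events serves as $f$. For instance, $a$ may observe the actions of infinitely many agents exactly.
\item The field $\cI_a$ is generated by a signal $Z_a$ with values in a metric space, and $Z_a(\omega,\cdot)$ is continuous for the product of some topologies on the action sets. Then one takes for $f$ the distance from $Z_a(\omega,\cdot)$ to $Z_a(\omega,u)$.
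\item The action sets are compact Hausdorff spaces and each relation $\sim_a^\omega$ is closed in $\U\times\U$. Then the space of cells is compact Hausdorff, and Urysohn's lemma provides $f$.
\end{enumerate}

\subsection{Examples}
\label{ss:examples}

In these examples Nature is absent, $\U_a=\{0,1\}$, and information is continuous at infinity.

\paragraph{Monitoring networks.}
Let agent $a$ observe the actions of a set $N_a\subset\Ag$. If $u$ and $v$ differ exactly on $D$, then $a$ splits them if and only if $a\in D$ and $N_a\cap D=\emptyset$. Hence the model is exclusive if and only if there is no infinite sequence with $a_{k+1}\in N_{a_k}$, repetitions allowed. With $\Ag=[0,1]$, this accepts observation of the past with a fixed positive delay, and rejects $N_t=[0,t)$.

\paragraph{Games without a first move.}
In Witsenhausen's noncausal example, the clapping hand game of~\cite{HDC}, agent $n\in\mathbb{Z}/3\mathbb{Z}$ observes $Z_n(u)=(1-u_{n-1})u_{n+1}$. Up to relabeling, this is the Lugano process of the physics literature~\cite{DLB}. An infinite relative comes from a reversible cellular automaton~\cite{TM}: agent $n\in\mathbb{Z}$ observes
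\[
Z_n(u)=(1-u_{n-1})\,u_{n+1}\,(1-u_{n+2}).
\]
No signal is constant, so no agent can move first.

Both models are exclusive. Say that $n$ is \emph{marked} in $u$ if $Z_n(u)=1$. By inspection, flipping the action of a marked agent changes no signal. As signals are local, the same is true for any set of marked agents. Now suppose that no agent splits $u$ and $v$, and let $D$ be the set where they differ. Each $n\in D$ is marked in exactly one of them. Flip in $u$ the members of $D$ marked in $u$, and flip in $v$ the other members of $D$. The two results coincide, so $u$ and $v$ have the same signals, which forces $D=\emptyset$.

\paragraph{Why truncation is not enough.}
Let agents $n\geq1$ observe nothing and play $1$. Let agent $0$ observe $\sum_{n\geq1}2^{-n}u_n$, and play $1$ exactly when this sum equals $1$. If the agents $n\geq N$ are frozen at $0$, the remaining equations give $u_0=0$, for every $N$. The truncated solutions converge to $(0,1,1,\ldots)$, which is not a solution. Here the cure is to treat agent $0$ last. In general there is no order that tells us what to do.

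\section{Main results}
\label{s:results}

We state the characterization in~\S\ref{ss:char}, show in~\S\ref{ss:sharp} that its hypothesis is needed, and treat measurability in~\S\ref{ss:meas}.

\subsection{Characterization of playability}
\label{ss:char}

\begin{theorem}
\label{t:main}
Consider a W-model with an arbitrary set of agents. Suppose that all agents, with at most finitely many exceptions, have information that is continuous at infinity. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The W-model is playable.
\item[(ii)] For each strategy profile and each state of Nature, the closed-loop equations have at most one solution.
\item[(iii)] The W-model is exclusive.
\end{enumerate}
\end{theorem}

The substance of the theorem is the existence of a solution under~(iii). For finite $\Ag$, we recover the results of~\cite{BT,DLB}. For countable $\Ag$, the proof does not even use the measurability of strategies: it yields a fixed point theorem on a product of arbitrary sets (Proposition~\ref{p:core}).

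With finitely many agents, it is also true that existence for all profiles implies uniqueness~\cite{BCRWZ}. That implication does not extend. Let each $n\in\N$ have two actions and observe the action of $n+1$. Any finite set of equations can be solved backward and all strategies are continuous, so every profile has a solution by compactness. Yet no agent splits the two constant action profiles.

\subsection{The role of continuity at infinity}
\label{ss:sharp}

\begin{theorem}
\label{t:sharp}
There is a W-model without Nature, with $\Ag=\N$ and $\U_n=\{0,1\}$, such that:
\begin{enumerate}
\item[(a)] each information field is generated by one open subset of $\{0,1\}^\N$;
\item[(b)] the model is exclusive and is not playable;
\item[(c)] for every finite $K\subset\U$, some playable W-model with the same agents and actions induces the same relations $\sim_n$ on $K$, for all $n$.
\end{enumerate}
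\end{theorem}

By (a) and (b), Theorem~\ref{t:main} fails for lower semicontinuous one-bit signals. By (c), playability of unrestricted W-models cannot be characterized by forbidding patterns of actions and information on finite sets of configurations.

\subsection{Measurability of outcomes}
\label{ss:meas}

Expected payoffs require the outcome to be measurable in the state of Nature and in the randomizing devices. We treat both at once by means of a parameter.

\begin{theorem}
\label{t:meas}
Consider a playable W-model, a measurable space $(\Theta,\mathcal T)$, and $\mathcal T\otimes\cI_a$-measurable mappings $\lambda_a:\Theta\times\HH\to\U_a$, $a\in\Ag$. The mapping $(\theta,\omega)\mapsto S_{\lambda(\theta,\cdot)}(\omega)$ is measurable in each of the following cases:
\begin{enumerate}
\item[(a)] $\Ag$ is finite, the measurable spaces being arbitrary;
\item[(b)] $\Ag$ is arbitrary, $\Omega$ and the $\U_a$ are standard Borel spaces, and $\Theta$ is a product of any family of standard Borel spaces.
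\end{enumerate}
The assumption on $\Omega$ in (b) cannot be dropped, even with no parameter, countably many agents, two actions each, and information continuous at infinity.
\end{theorem}

Part~(a) says that Witsenhausen's properties of solvability and of measurable solvability coincide in his original setting. Andersland and Teneketzis~\cite{AT91} proved this for discrete action spaces, and for Souslin state and action spaces. Part~(b) is in the spirit of their second case.

A W-game is called \emph{measurable} in~\cite{HDC} when the above conclusion holds for mixed strategies, for which $\Theta=[0,1]^{\Ag}$. It is called \emph{partially measurable} with respect to a player when the conclusion holds with $\Theta=\prod_{b\in B}\U_b$ and $\lambda_b(\theta,\cdot)=\theta_b$, for every set $B$ of her agents and fixed strategies outside $B$. Theorems~\ref{t:main} and~\ref{t:meas} therefore reduce all three well-posedness assumptions of~\cite{HDC} to one condition on the primitives.

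\begin{corollary}
Consider a W-game that either has finitely many agents, or has standard Borel state and action spaces and information continuous at infinity. It is playable, measurable, and partially measurable with respect to every player, if and only if it is exclusive.
\end{corollary}

\section{Proofs of the main results}
\label{s:proofs}

Theorems~\ref{t:main}, \ref{t:sharp} and~\ref{t:meas} are proved in~\S\ref{ss:proofmain}, \S\ref{ss:proofsharp} and~\S\ref{ss:proofmeas} respectively.

\subsection{Proof of Theorem~\ref{t:main}}
\label{ss:proofmain}

Fixing the state of Nature leaves a \emph{system}: a product $\U=\prod_{a\in\Ag}\U_a$ of nonempty sets with an equivalence relation $\sim_a$ for each agent. Cells, splitting, exclusivity and continuity at infinity keep their meaning. A \emph{rule} of agent $a$ is any mapping $\lambda_a:\U\to\U_a$ that is constant on his cells, and $\lambda_a(y)$ denotes its value on the cell $y$. The heart of the proof is the following statement.

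\begin{proposition}
\label{p:core}
Consider an exclusive system with $\Ag=\N$, in which the information of every agent is continuous at infinity. For any rules $(\lambda_n)_{n\in\N}$, there is $u\in\U$ such that $u_n=\lambda_n(u)$ for all $n$.
\end{proposition}

We reach it through five lemmas.
\begin{enumerate}
\item Lemma~\ref{l:elim} solves finite subsystems.
\item Lemma~\ref{l:smooth} shows that continuous randomized rules have an outcome distribution, which depends continuously on the rules.
\item Lemma~\ref{l:iter} uses such continuity to make sense of infinitely many nested limits, one per agent, although there is no innermost one.
\item Lemma~\ref{l:ultra} specifies how the continuous rules of agent $n$ approach $\lambda_n$.
\item Lemma~\ref{l:law} takes the nested limit of the outcome distributions. The result is a probability under which each agent obeys his rule on every cell of positive mass.
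\end{enumerate}
Exclusivity will then force this probability to be a point mass.

Given rules, a set $B\subset\Ag$ and $z\in\U$, a \emph{$(B,z)$-solution} is a profile $u$ with $u_b=\lambda_b(u)$ for $b\in B$ and $u_a=z_a$ for $a\notin B$. An agent who follows the same rule in two profiles, or takes the same action in both, cannot split them. Hence an exclusive system has at most one $(B,z)$-solution, which we denote by $\sigma_B(z)$ when it exists. The first lemma is a form of the elimination argument of~\cite{BCRWZ,BT}.

\begin{lemma}[One more agent]
\label{l:elim}
Fix rules in an exclusive system. Suppose that $\sigma_B(z)$ exists for all $z$, and let $a\notin B$. Then $\sigma_{B\cup\{a\}}(z)$ exists for all $z$, and
\begin{equation}
\sigma_{B\cup\{a\}}(z)=\sigma_B(z'),\quad\text{where } z'_a=\lambda_a(\sigma_B(z))\text{ and } z'_b=z_b\text{ for }b\neq a .
\label{e:elim}
\end{equation}
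In particular, $\sigma_B(z)$ exists whenever $B$ is finite.
\end{lemma}

\begin{proof}
Let $u=\sigma_B(z)$ and $v=\sigma_B(z')$. No agent other than $a$ can split them. So either $u=v$ or $a$ splits them, and in both cases $u\sim_a v$. Therefore $v_a=\lambda_a(u)=\lambda_a(v)$, which proves~\eqref{e:elim}. The last assertion follows by induction from $\sigma_\emptyset(z)=z$.
\end{proof}

Until Proposition~\ref{p:core} is proved, we work under its assumptions and fix a profile $o\in\U$. Products of action sets, and of sets of rules, carry the product of the discrete topologies. Let $C$ be the space of bounded continuous functions on $\U$, and let $C_n\subset C$ consist of those that are constant on the cells of agent $n$. By Definition~\ref{d:cont} and truncation of the functions, $u\sim_n v$ if and only if $f(u)=f(v)$ for all $f\in C_n$. In particular, the relation $\sim_n$ and its cells are closed. A \emph{mean} on a space of bounded functions is a positive linear functional with value $1$ at the constant function $1$.

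A \emph{smooth rule} of agent $n$ is a family $(\beta(c\,|\,\cdot))_{c\in\U_n}$ of nonnegative functions in $C_n$, only finitely many of which are nonzero, and whose sum is $1$. Let $R_n$ be the set of smooth rules of $n$, and let $R=\prod_nR_n$. We identify an action $c$ with the smooth rule that plays $c$ surely. For $\beta\in R$, $N\in\N$ and $\varphi\in C$, define the finite sum
\begin{equation}
Q^N_\beta(\varphi)=\sum_{u\,:\,u_n=o_n\text{ for }n\geq N}\varphi(u)\prod_{n<N}\beta_n(u_n\,|\,u).
\label{e:QN}
\end{equation}

The proof of the next lemma combines a weak limit with pathwise uniqueness, an idea taken from the theory of stochastic differential equations~\cite{YW,GK}.

\begin{lemma}[Outcome of smooth rules]
\label{l:smooth}
For every $\beta\in R$, the limit $Q_\beta(\varphi)=\lim_NQ^N_\beta(\varphi)$ exists and defines a mean on $C$. For every $\varphi\in C$, the function $\beta\mapsto Q_\beta(\varphi)$ is continuous on $R$.
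\end{lemma}

\begin{proof}
For each smooth rule $\beta_n$, fix an enumeration $c_1,\ldots,c_k$ of the actions it uses. Put $g_0=0$ and $g_i=\sum_{l\le i}\beta_n(c_l\,|\,\cdot)\in C_n$. For $t\in[0,1]$, define a rule $\beta_n[t]$ by $\beta_n[t](u)=c_i$, where $i\geq1$ is the least index such that $t\le g_i(u)$.

Let $T=(T_n)_{n\in\N}$ be independent and uniform on $[0,1]$. Let $X^{\beta,N}$ be the $(\{0,\ldots,N-1\},o)$-solution for the rules $\beta_n[T_n]$, given by Lemma~\ref{l:elim}. If $u_n=o_n$ for $n\geq N$, then by uniqueness
\[
\{X^{\beta,N}=u\}=\bigcap_{n<N}\{\beta_n[T_n](u)=u_n\},
\]
an event of probability $\prod_{n<N}\beta_n(u_n\,|\,u)$. So $X^{\beta,N}$ is a random variable with finitely many values, and $Q^N_\beta(\varphi)=\mathbb E\,\varphi(X^{\beta,N})$. In particular $Q^N_\beta$ is a mean.

Fix $\beta$. Call a sequence $(\gamma^j,N_j)_{j\in\N}$ in $R\times\N$ \emph{admissible} if $N_j\geq j$ and $\gamma^j_n=\beta_n$ for $n<j$. We claim that $Q^{N_j}_{\gamma^j}(\varphi)$ converges for every admissible sequence.

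Write $X^j=X^{\gamma^j,N_j}$. For $j>n$, the action $X^j_n$ is one of those used by $\beta_n$. Hence all the $X^j$ take their values in a single product $K$ of finite sets. The laws of $(T,X^j)$ on the compact metrizable space $[0,1]^\N\times K$ are weakly relatively compact. Let $(T,X)$ be distributed according to a limit point. Fix $n$, and let $c_i$ and $g_i$ be attached to $\beta_n$.

For $j>n$, changing $T_n$ alone leaves $X^j$ in the same cell of $n$, because no other agent can split the two solutions. So $g_i(X^j)$ is a function of $(T_m)_{m\neq n}$, and is independent of $T_n$. As $g_i$ is continuous, $g_i(X)$ is independent of $T_n$ as well. Therefore $T_n\neq g_i(X)$ almost surely, for $i=0,\ldots,k$. Moreover, the closed set
\[
\bigcup_{i=1}^k\bigl\{(t,u)\,:\,u_n=c_i,\ g_{i-1}(u)\le t_n\le g_i(u)\bigr\}
\]
contains $(T,X^j)$ for $j>n$, so it contains $(T,X)$ almost surely. The inequalities being almost surely strict, we get $X_n=\beta_n[T_n](X)$ almost surely.

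Thus each limit law has the law of $T$ as its first marginal, and is carried by the Borel set $\{(t,u):u_n=\beta_n[t_n](u)\text{ for all }n\}$. By exclusivity, this set contains at most one point over each $t$. The conditional law of $X$ given $T$ is therefore determined, and there is only one limit law. This proves the claim.

Taking the even terms of one admissible sequence and the odd terms of another gives an admissible sequence, so all of them have the same limit. The choice $(\gamma^j,N_j)=(\beta,j)$ shows that $Q_\beta(\varphi)$ exists and equals this limit. If $\gamma\mapsto Q_\gamma(\varphi)$ were discontinuous at $\beta$, there would be $\varepsilon>0$ and profiles $\gamma^j$, agreeing with $\beta$ below $j$, with $|Q_{\gamma^j}(\varphi)-Q_\beta(\varphi)|>\varepsilon$. For large enough $N_j\geq j$, we would have $|Q^{N_j}_{\gamma^j}(\varphi)-Q_\beta(\varphi)|>\varepsilon$ along an admissible sequence, a contradiction.
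\end{proof}

Recall that a bounded real function has a limit along any ultrafilter, and that this limit is linear and monotone. Finitely many nested limits are the classical way of extending a multilinear map, going back to Arens~\cite{Arens}. We need infinitely many. Write $R_{\geq n}=\prod_{m\geq n}R_m$.

\begin{lemma}[Infinitely nested limits]
\label{l:iter}
Let $\cV_n$ be an ultrafilter on $R_n$, for each $n$. There are means $L_n$ on the spaces of bounded continuous functions on $R_{\geq n}$ such that
\begin{equation}
L_n(F)=\lim_{r\to\cV_n}L_{n+1}\bigl(F(r,\cdot)\bigr)\qquad\text{for all $n$ and $F$.}
\label{e:iter}
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$ and consider the words $w=(r_n,\ldots,r_{m-1})$, where $m\geq n$ and $r_i\in R_i$. A bounded function $v$ on these words is an \emph{evaluation} of $F$ if
\begin{enumerate}
\item[(E1)] $v(w)=\lim_{r\to\cV_m}v(w,r)$ for every $w=(r_n,\ldots,r_{m-1})$;
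\item[(E2)] $v(r_n,\ldots,r_{m-1})\to F(r_n,r_{n+1},\ldots)$ as $m\to\infty$, for every point of $R_{\geq n}$.
\end{enumerate}
If $v(w)>\alpha$, then (E1) lets us extend $w$ one letter at a time while keeping $v>\alpha$, and (E2) gives a point where $F\geq\alpha$. With the symmetric argument, we obtain
\begin{equation}
\inf F\le v\le\sup F .
\label{e:max}
\end{equation}
Conditions (E1) and (E2) are linear in $(F,v)$ and are preserved by uniform limits. So~\eqref{e:max} shows that an evaluation is unique, and that the functions having one form a uniformly closed linear space.

This space contains every bounded locally constant $F$. Indeed, the words $w$ such that $F(w,\cdot)$ is not constant form a tree with no infinite branch. Off this tree, let $v(w)$ be the constant value of $F(w,\cdot)$. On the tree, define $v$ from (E1) by well-founded recursion. This gives an evaluation.

Such functions are uniformly dense among the bounded continuous ones. Given $F$ and $\varepsilon>0$, every point has a shortest prefix $w$ such that $F(w,\cdot)$ has oscillation at most $\varepsilon$, and we replace $F(w,\cdot)$ by its infimum.

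Hence every bounded continuous $F$ has an evaluation $v$. Let $L_n(F)$ be the value of $v$ at the empty word. By~\eqref{e:max}, $L_n$ is a mean. Since $v(r,\cdot)$ is the evaluation of $F(r,\cdot)$, (E1) gives~\eqref{e:iter}.
\end{proof}

For a cell $y$ of agent $n$, let
\[
P_n(y)=\{f\in C_n\,:\,0\le f\le1,\ f=1\text{ on }y\}.
\]
This set is closed under products. If $y_1,\ldots,y_k$ are distinct cells of $n$, then
\begin{equation}
\text{there are } f_i\in P_n(y_i)\text{ such that } f_if_j=0\text{ for }i\neq j .
\label{e:bumps}
\end{equation}
To see this, choose for $i<j$ a function $g_{ij}\in C_n$ with values in $[-1,1]$, equal to $1$ on $y_i$ and to $-1$ on $y_j$. Put $g_{ji}=-g_{ij}$ and $f_i=\prod_{j\neq i}\max(g_{ij},0)$.

For a mean $\pi$ on $C_n$, define the mass of the cell $y$ by $\pi\{y\}=\inf_{f\in P_n(y)}\pi(f)$. By~\eqref{e:bumps}, we have $\sum_y\pi\{y\}\le1$.

\begin{lemma}[Approaching an arbitrary rule]
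\label{l:ultra}
For any rule $\lambda_n$, there is an ultrafilter $\cV_n$ on $R_n$ with the following properties.
\begin{enumerate}
\item[(a)] For each cell $y$ of $n$, it contains the set $\{\beta:\beta(\lambda_n(y)\,|\,\cdot)=1\text{ on }y\}$.
\item[(b)] For each mean $\pi$ on $C_n$ and each $\varepsilon>0$, there is a finite $D\subset\U_n$ such that it contains the set $\{\beta:\sum_{c\in D}\pi(\beta(c\,|\,\cdot))\geq1-\varepsilon\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each pair $(\pi,\varepsilon)$, fix a finite set $Y_{\pi,\varepsilon}$ of cells such that $\sum_{y\notin Y_{\pi,\varepsilon}}\pi\{y\}\le\varepsilon/2$. In (b), take $D=D_{\pi,\varepsilon}=\{o_n\}\cup\{\lambda_n(y):y\in Y_{\pi,\varepsilon}\}$. It suffices to show that the sets in (a) and (b) have the finite intersection property.

Consider distinct cells $y_1,\ldots,y_k$, with $k\geq1$, and finitely many pairs $(\pi,\varepsilon)$. Take $f_1,\ldots,f_k$ as in~\eqref{e:bumps}. After multiplying $f_i$ by finitely many elements of $P_n(y_i)$, we also have $\pi(f_i)\le\pi\{y_i\}+\varepsilon/(2k)$ for each of the given pairs. Define a smooth rule by
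\[
\beta(c\,|\,\cdot)=\sum_{i\,:\,\lambda_n(y_i)=c}f_i+\one_{\{c=o_n\}}\Bigl(1-\sum_{i=1}^kf_i\Bigr).
\]
On $y_i$, it plays $\lambda_n(y_i)$ surely. For each given pair,
\[
\sum_{c\notin D_{\pi,\varepsilon}}\pi(\beta(c\,|\,\cdot))\le\sum_{i\,:\,y_i\notin Y_{\pi,\varepsilon}}\pi(f_i)\le\varepsilon .
\]
So $\beta$ belongs to all the sets under consideration.
\end{proof}

Property (b) will take the place of compactness of the action sets.

\begin{lemma}[A law that obeys the rules on every cell]
\label{l:law}
For any rules $(\lambda_n)_{n\in\N}$, there is a Borel probability $\mu$ on $\U$, carried by a product of countable sets, such that
\begin{equation}
\mu\bigl(\{u\in y\,:\,u_n\neq\lambda_n(y)\}\bigr)=0\qquad\text{for every $n$ and every cell $y$ of $n$.}
\label{e:obey}
\end{equation}
\end{lemma}

\begin{proof}
Take the ultrafilters $\cV_n$ of Lemma~\ref{l:ultra} and the means $L_n$ of Lemma~\ref{l:iter}. For a word $s\in R_0\times\cdots\times R_{n-1}$, Lemma~\ref{l:smooth} allows us to define a mean on $C$ by
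\[
M_s(\varphi)=L_n\bigl(Q_{(s,\cdot)}(\varphi)\bigr).
\]
We write $M$ for the mean attached to the empty word. Let $\beta\in R_n$ and $\gamma\in R_{\geq n+1}$. For $N>n$, formula~\eqref{e:QN} gives
\[
Q^N_{(s,\beta,\gamma)}(\varphi)=\sum_cQ^N_{(s,c,\gamma)}\bigl(\beta(c\,|\,\cdot)\,\varphi\bigr),
\]
where $c$ ranges over the finitely many actions used by $\beta$. Let $N\to\infty$ and apply $L_{n+1}$ in the variable $\gamma$. Together with~\eqref{e:iter}, this yields
\begin{equation}
M_{(s,\beta)}(\varphi)=\sum_cM_{(s,c)}\bigl(\beta(c\,|\,\cdot)\,\varphi\bigr),
\qquad
M_s(\varphi)=\lim_{\beta\to\cV_n}M_{(s,\beta)}(\varphi).
\label{e:rec}
\end{equation}

From now on, $s$ is a word of \emph{actions} of length $n$, and $sc$ stands for $(s,c)$. Let $[s]\subset\U$ be the cylinder of profiles that begin with $s$, and let $e_s\in C$ be its indicator. By~\eqref{e:QN}, $M_s(1-e_s)=0$. Hence $M_s(\varphi)=M_s(e_s\varphi)$ for all $\varphi\in C$.

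\medskip\noindent\emph{Step 1: the action of an agent does not affect his information.}
Let $c\neq c'$ in $\U_n$, and let $f\in C_n$ with $0\le f\le1$. Apply the first identity in~\eqref{e:rec} with $\varphi=1$, $\beta(c\,|\,\cdot)=f$ and $\beta(c'\,|\,\cdot)=1-f$. It gives $1=M_{sc}(f)+M_{sc'}(1-f)$, that is, $M_{sc}(f)=M_{sc'}(f)$. So the restriction of $M_{sc}$ to $C_n$ does not depend on $c$. We denote it by $\pi_s$.

\medskip\noindent\emph{Step 2: construction of $\mu$.}
For $\varphi\geq0$ in $C$, apply~\eqref{e:rec} to $e_{sc}\varphi$. Only the term indexed by $c$ survives, so
\begin{equation}
M_s(e_{sc}\varphi)=\lim_{\beta\to\cV_n}M_{sc}\bigl(\beta(c\,|\,\cdot)\,\varphi\bigr)\le M_{sc}(\varphi).
\label{e:step}
\end{equation}
Since $e_{sc}=e_se_{sc}$, an induction on the length of $s$ gives
\begin{equation}
M(e_s\varphi)\le M_s(\varphi)\qquad\text{for all }\varphi\geq0\text{ in }C .
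\label{e:dom}
\end{equation}
For a finite set $D\subset\U_n$, we deduce from~\eqref{e:dom}, \eqref{e:step} and Step~1 that
\[
0\le M(e_s)-\sum_{c\in D}M(e_{sc})\le M_s\Bigl(1-\sum_{c\in D}e_{sc}\Bigr)
=1-\lim_{\beta\to\cV_n}\sum_{c\in D}\pi_s\bigl(\beta(c\,|\,\cdot)\bigr).
\]
By Lemma~\ref{l:ultra}(b), the right-hand side can be made arbitrarily small. Thus $M(e_s)=\sum_{c\in\U_n}M(e_{sc})$.

Only countably many words satisfy $M(e_s)>0$. Let $D_n\subset\U_n$ be the countable set of actions of agent $n$ that occur in them. Kolmogorov's extension theorem gives a probability $\mu$ on the Polish space $\prod_nD_n$, a closed subset of $\U$, with $\mu([s])=M(e_s)$ for all $s$.

\medskip\noindent\emph{Step 3: comparison of $\mu$ and $M$.}
Let $Z\subset\U$ be closed, and let $\varphi\in C$ satisfy $\varphi\geq\one_Z$. We show that $\mu(Z)\le M(\varphi)$. Take $0<\alpha<1$ and a compact set $K\subset Z$. Finitely many cylinders $[s]$ contained in the open set $\{\varphi>\alpha\}$ cover $K$. Two such cylinders are nested or disjoint, so we may take them disjoint. The sum of their indicators is then at most $\varphi/\alpha$, whence $\mu(K)\le M(\varphi)/\alpha$. We conclude by inner regularity of $\mu$, letting $\alpha\to1$.

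\medskip\noindent\emph{Step 4: proof of~\eqref{e:obey}.}
Let $y$ be a cell of $n$, let $c\neq\lambda_n(y)$, and let $f\in P_n(y)$. By Step~3, \eqref{e:dom}, \eqref{e:step} and Step~1,
\[
\mu(y\cap[sc])\le M(e_{sc}f)\le M_s(e_{sc}f)=\lim_{\beta\to\cV_n}\pi_s\bigl(\beta(c\,|\,\cdot)\,f\bigr).
\]
By Lemma~\ref{l:ultra}(a), the set of $\beta$ such that $\beta(c\,|\,\cdot)=0$ on $y$ belongs to $\cV_n$. For such $\beta$, the function $(1-\beta(c\,|\,\cdot))f$ lies in $P_n(y)$, so that
\[
\pi_s\bigl(\beta(c\,|\,\cdot)\,f\bigr)\le\pi_s(f)-\pi_s\{y\}.
\]
Hence $\mu(y\cap[sc])\le\pi_s(f)-\pi_s\{y\}$, and the infimum over $f$ gives $\mu(y\cap[sc])=0$. Summing over the countably many words $sc\in D_0\times\cdots\times D_n$ with $c\neq\lambda_n(y)$, we obtain~\eqref{e:obey}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:core}]
Let $X$ and $X'$ be independent, with the law $\mu$ of Lemma~\ref{l:law}. Fix $n$, and let $Y$ be the countable set of cells of $n$ that have positive measure. The relation $\sim_n$ is closed, so Fubini's theorem applies and shows that the event ``$X\sim_nX'$ and their common cell is not in $Y$'' has probability zero. By~\eqref{e:obey}, on the event that $X$ and $X'$ lie in the same cell $y\in Y$, we have $X_n=\lambda_n(y)=X'_n$ almost surely. So the probability that $n$ splits $X$ and $X'$ is zero.

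There are countably many agents, so exclusivity gives $X=X'$ almost surely. Hence $\mu$ is the point mass at some $u\in\U$. Applying~\eqref{e:obey} to the cell of $n$ that contains $u$, we get $u_n=\lambda_n(u)$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Clearly (i) implies (ii).

Suppose that (iii) fails, so that no agent splits some $u\neq v$ at some $\omega$. If $u_a=v_a$, let $\lambda_a$ be constant with this value. Otherwise, there is $I_a\in\cI_a$ that contains $(\omega,u)$ and not $(\omega,v)$, and we let $\lambda_a$ equal $u_a$ on $I_a$ and $v_a$ elsewhere. Both $u$ and $v$ solve~\eqref{e:loop}. So (ii) implies (iii). This argument does not use continuity.

Now assume (iii), and fix a strategy profile $\lambda$, a state $\omega$ and some $o\in\U$. The mappings $\lambda_a(\omega,\cdot)$ are rules in an exclusive system, so~\eqref{e:loop} has at most one solution. It remains to find one.

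First, $\sigma_B(z)$ exists for every countable $B\subset\Ag$ and every $z$. Let $B_0$ be obtained from $B$ by removing the exceptional agents. If $B_0$ is finite, Lemma~\ref{l:elim} applies. Otherwise, freeze the agents outside $B_0$ at $z$. The resulting system on $\prod_{b\in B_0}\U_b$ is exclusive, since a frozen agent splits nothing, and its information is continuous at infinity. So Proposition~\ref{p:core} provides $\sigma_{B_0}(z)$ for every $z$, and Lemma~\ref{l:elim} restores the exceptional agents one by one. This settles the case of a countable $\Ag$.

Suppose that $\Ag$ is uncountable. Every event in a product $\sigma$-field depends on countably many coordinates. Apply this to the preimages under $\lambda_a$ of a countable separating family in $\cU_a$. It follows that $\lambda_a$ depends only on Nature and on the actions in a countable set $N_a\subset\Ag$. Call a countable set $B$ \emph{autonomous} if $N_a\subset B$ for all $a\in B$. Every agent belongs to an autonomous set, and the union of two autonomous sets is autonomous.

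If $B\subset B'$ are autonomous, the profile equal to $\sigma_{B'}(o)$ on $B$ and to $o$ elsewhere is a $(B,o)$-solution. By uniqueness, $\sigma_B(o)$ and $\sigma_{B'}(o)$ agree on $B$. Hence there is a profile $u$ that agrees with $\sigma_B(o)$ on $B$ for every autonomous $B$. This profile solves~\eqref{e:loop}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}
\label{ss:proofsharp}

\begin{proof}
Let $\cI_n$ be generated by the open set
\[
O_n=\{u\,:\,u_m=1\text{ for all }m<n,\text{ and }u_m=0\text{ for some }m>n\}.
\]

\emph{The model is exclusive.} Let $u$ and $v$ first differ at $n$, say $u_n=1$ and $v_n=0$. Then $v\notin O_m$ for all $m>n$. Suppose that $n$ does not split $u$ and $v$. Then exactly one of them lies in $O_n$. So both equal $1$ before $n$, and exactly one has a zero after $n$.
\begin{itemize}
\item If $v_m=0$ for some $m>n$, then $u=(1,1,\ldots)\notin O_m$, and $m$ splits $u$ and $v$.
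\item Otherwise, $u$ has a zero, and all its zeros come after $n$. Let $m$ be the position of its second zero, or of its only zero if there is just one. Then $u\notin O_m$ and $u_m\neq v_m$, so $m$ splits $u$ and $v$.
\end{itemize}

\emph{The model is not playable.} Take $\lambda_n=\one_{O_n}$. The profile $(1,1,\ldots)$ is not a solution, as it is not in $O_0$. Suppose that a solution $u$ has its first zero at $n$. Then $u\notin O_{n+1}$, so $u_{n+1}=0$. But then $u\in O_n$, so $u_n=1$, a contradiction.

\emph{Proof of (c).} Let $u^{N}$ be obtained from $u$ by setting all coordinates after $N$ to $1$. Consider the model in which agent $n$ observes $O_n^N=\{u:u^{N}\in O_n\}$. This set is empty for $n>N$. So two profiles that differ at some $n>N$ are split by $n$. For any other distinct $u$ and $v$, we have $u^N\neq v^N$, and an agent who splits $u^N$ and $v^N$ in the original model splits $u$ and $v$ in the new one. Each $O_n^N$ depends on finitely many agents, so the new model is playable by Theorem~\ref{t:main}.

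Finally, suppose that $N$ exceeds the positions of the first two zeros of $u$, as far as they exist. Then $u\in O_n^N$ if and only if $u\in O_n$, for every $n$. One $N$ serves all $u$ in a finite set $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:meas}}
\label{ss:proofmeas}

\begin{proof}
\emph{Case (a).} The model is exclusive by Theorem~\ref{t:main}. Let $\sigma_B(\theta,\omega,z)$ be the $(B,z)$-solution for the rules $\lambda_a(\theta,\omega,\cdot)$. The mapping $\sigma_\emptyset(\theta,\omega,z)=z$ is measurable on $\Theta\times\Omega\times\U$. If $\sigma_B$ is measurable, then~\eqref{e:elim} expresses $\sigma_{B\cup\{a\}}$ as a composition of measurable mappings. By induction, $\sigma_{\Ag}$ is measurable.

\medskip
\emph{Case (b).} Each $\lambda_a$ depends on $\omega$ and on countably many coordinates of $\theta$ and of $u$. So every agent belongs to a countable set $B$ whose equations involve only $(\theta_J,\omega,u_B)$, for some countable set $J$ of coordinates of $\Theta$. Apply playability with constant strategies outside $B$. It shows that these equations have exactly one solution $u_B$ for each $(\theta_J,\omega)$, which must be the restriction to $B$ of the full solution. The equations define a Borel set, so the mapping $(\theta_J,\omega)\mapsto u_B$ has a Borel graph. A mapping between standard Borel spaces with a Borel graph is measurable~\cite[Theorem~14.12]{Kechris}. Thus each coordinate of the solution is measurable.

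\medskip
\emph{The counterexample.} We use the classical coding of Borel sets by well-founded trees. The agents are the finite sequences $s$ of natural numbers, and each has actions $0$ and $1$. Let $\Omega\subset\{0,1\}^{\Ag}$ be the set of nonempty trees $\omega\subset\Ag$ with no infinite branch, equipped with the trace of the Borel field. Let $\cI_s$ be generated by the events
\[
E_{s,k}=\{(\omega,u)\,:\,sk\in\omega,\ u_{sk}=0\},\qquad k\in\N .
\]
This information is continuous at infinity. Fix $\omega$, and let $D\neq\emptyset$ be the set where two profiles differ. Some $s\in D$ has no child $sk$ in $D\cap\omega$, for otherwise $\omega$ would have an infinite branch. This agent splits the two profiles. By Theorem~\ref{t:main}, the model is playable.

Let $\lambda_s$ be the indicator of $\bigcup_kE_{s,k}$, and let $V(\omega)$ be the resulting action of the empty sequence. The tree reduced to its root has $V=0$. If $\omega$ is obtained by attaching trees $\omega_0,\omega_1,\ldots$ to a new root, then $V(\omega)=1$ if and only if $V(\omega_k)=0$ for some $k$.

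Consider the sets $E\subset\{0,1\}^\N$ such that $\one_E=V\circ\tau$ for some continuous $\tau:\{0,1\}^\N\to\Omega$. This class contains the sets that are both open and closed, because $V$ takes both values. By the attaching construction, it is closed under the operation $(E_k)_k\mapsto\bigcup_k(\{0,1\}^\N\setminus E_k)$. So it contains all Borel sets. If $V$ were measurable, it would be the restriction to $\Omega$ of the indicator of a Borel set $W$. Every Borel subset of $\{0,1\}^\N$ would then be a continuous preimage of $W$, and so would have Borel rank at most that of $W$. This is impossible, as the ranks of Borel subsets of $\{0,1\}^\N$ have no countable bound~\cite[Theorem~22.4]{Kechris}.
\end{proof}

\section{Discussion}

When information is continuous at infinity, a game in product form is playable exactly when any two distinct action profiles differ at an agent who cannot tell them apart. For this class, which includes all models with finitely many agents, the problem raised in~\cite{HDC} thus has an answer that mentions neither strategies nor an order of moves. With Borel data, the same condition gives every mixed strategy profile an outcome distribution.

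We have not characterized playability for arbitrary discontinuous information. Theorem~\ref{t:sharp} shows that such a criterion would have to involve infinitely many configurations at once. One intermediate case remains open. In the model of Theorem~\ref{t:sharp}, each agent has a cell that is not closed, and we do not know whether exclusivity implies playability as soon as every cell is closed.

\end{document}
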